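\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem*{main}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\sl #1:}\ }{\qed\par\vskip .2cm}

\def\on{\operatorname}
\def\k{\mathbf k}
\def\gen{\mathfrak g}
\def\gl{\mathfrak{gl}}
\def\men{\mathfrak m}
\def\nen{\mathfrak n}
\def\Aen{\mathfrak A}
\def\Oc{\mathcal O}
\def\Cc{\mathcal C}
\def\GG{\mathbb G}
\def\Bb{\mathbf B}
\def\del{\partial}
\def\dbar{\overline\partial}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\lra{\longrightarrow}
\def\RBun{\mathbb R\mathbf{Bun}}
\def\Rig{\mathbb R\mathbf{Bun}^{\rm rig}_G(X,x)}
\def\dphi{{\det}^{\phi}}
\def\Perf{\on{Perf}}
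\def\QCoh{\on{QCoh}}
\def\Spec{\on{Spec}}
\def\Map{\on{Map}}
\def\Pic{\mathrm{Pic}}
\def\Vect{\mathrm{Vect}}
\def\Triv{\mathrm{Triv}}
\def\MC{\on{MC}}
\def\TS{\on{TS}}
\def\CS{\on{CS}}
\def\cs{\mathrm{cs}}
\def\ch{\mathrm{ch}}
\def\Res{\on{Res}}
\def\res{\on{res}}
\def\tr{\on{tr}}
\def\Tot{\on{Tot}}
\def\holim{\on{holim}}

\title{Higher Kac-Moody algebras and determinants via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faonte, Hennion and Kapranov proved that the $n$-dimensional current algebra
of a reductive group $G$ acts on the derived moduli space of rigidified
$G$-bundles on a smooth projective $n$-fold, and that its central extension
by the $(n+1)$-st Chern character acts on the determinantal line bundle.
We give a short proof of this theorem, including the statements about groups.
The extension and its action come from one Mayer-Vietoris square in K-theory.
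Its Lie cocycle is the residue of a Chern-Simons form. The proof uses no Tate
objects and determines the level up to sign.
\end{abstract}

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

\paragraph{(0.1)}
Let $\k$ be a field of characteristic $0$ and $G$ a reductive group over $\k$
with Lie algebra $\gen$. Let $X$ be a smooth projective variety of dimension
$n\geq 1$ with a $\k$-point $x$. For $n=1$ the algebra $\gen((z))$ acts on the
moduli space of $G$-bundles trivialized near $x$, and its Kac-Moody extension
acts on the determinant of cohomology. Faonte, Hennion and Kapranov
\cite{FHK} found the analog of these facts for all $n$.

To state it, choose local coordinates $z_1,\dots,z_n$ at $x$ and put
$D=\Spec\k[[z]]$, $D^\circ=D-\{x\}$, $X^\circ=X-\{x\}$. A {\em prestack} is a
functor from commutative dg-algebras $A$ in degrees $\leq 0$ to spaces. We
write $X_A$, $X^\circ_A$ for the products with $\Spec A$, and put
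$D_A=\Spec A[[z]]$, $D_A^\circ=D_A-\{z=0\}$. For $Y=X,X^\circ,D,D^\circ$ let
$\RBun_G(Y)$ be the prestack $A\mapsto\Map(Y_A,BG)$. The objects of interest
are:
\begin{itemize}
\item the fiber $\Rig$ of $\RBun_G(X)\to\RBun_G(D)$ over the trivial bundle;
\item the current group $G(D^\circ):A\mapsto\Map(D_A^\circ,G)$ and the current
algebra $\gen_x^\bullet=\gen\otimes R\Gamma(D^\circ,\Oc)$;
\item for a representation $\phi:G\to GL_r$, the line bundle
$\dphi:E\mapsto\det R\Gamma(X,\phi_*E)$ on $\Rig$, and the total space
$[\dphi]$ of its $\GG_m$-torsor.
\end{itemize}
We regard Chevalley-Eilenberg cochains of a dg-Lie algebra $L$ as functions
of $\alpha\in L[1]$. An invariant polynomial $P$ of degree $n+1$ on $\gen$,
viewed as a symmetric multilinear form, gives the cochain
\[
\gamma_P(\alpha)=\Res P(\alpha,\del\alpha,\dots,\del\alpha)
\]
of $\gen_x^\bullet$, see \S\ref{sub:model}. We put
$P_\phi(\xi)=\tr(\phi(\xi)^{n+1})/(n+1)!$.

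\begin{main}
\begin{itemize}
\item[(a)] Each $\gamma_P$ is a $2$-cocycle, so it defines a central extension
$\wt\gen^\bullet_{x,P}$ of $\gen_x^\bullet$ by $\k$. The map
$P\mapsto[\gamma_P]$ is injective.
\item[(b)] The group $G(D^\circ)$ acts on $\Rig$. Its Lie algebra is
$\gen_x^\bullet$, which therefore acts by vector fields.
\item[(c)] A central extension $\wt G(D^\circ)_\phi$ of $G(D^\circ)$ by
$\GG_m$, independent of $X$, acts on $[\dphi]$. This action covers the one in
(b), and restricts on $\GG_m$ to the torsor structure.
\item[(d)] The Lie algebra of $\wt G(D^\circ)_\phi$ is the extension with class
$\pm[\gamma_{P_\phi}]$. Hence $\wt\gen^\bullet_{x,P_\phi}$ acts on $[\dphi]$,
compatibly with the action of $\gen^\bullet_x$ on $\Rig$.
\end{itemize}
\end{main}

This is the content of Theorems 3.2.1, 5.3.8 and 5.5.9 of \cite{FHK}, with the
extension identified as in Corollary 4.3.10 there. In that paper the class in
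(d) is found up to an unspecified nonzero factor. Our sign depends only on $n$
and on the conventions for shifts and boundary maps. We do not track it, since
$\wt\gen^\bullet_{x,P}$ and $\wt\gen^\bullet_{x,-P}$ are isomorphic over
$\gen_x^\bullet$.

\paragraph{(0.2)}
The proof in \cite{FHK} passes through the endomorphisms of a Tate complex. It
develops such complexes in families and deloops both their K-theory and their
cyclic homology. The two resulting extensions are compared by the
Loday-Quillen-Tsygan theorem and a reduction to the classical case of
$\k((z))$. The cocycle is then recognized by its $GL_n$-invariance.

Our aim is to show that this intermediate object can be left out. The
Mayer-Vietoris boundary followed by global sections is a map
\[
K(D_A^\circ)\lra K(X_A)[1]\lra K(A)[1],
\]
and (c) follows formally by taking determinants. For (d) we apply the Chern
character to this map. Over an Artinian base it turns the determinant into a
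logarithm, the boundary into the residue, and the class of a bundle into a
Chern-Simons form. Each of these three statements is proved by a degree count
which leaves a single explicit value to be computed.

\paragraph{(0.3)}
Several ideas are borrowed. From \cite{FHK} we keep the construction of the
actions as actions of loop groups on fibers. The cyclic homology of complexes
supported at $x$, and its description by an exterior algebra, also appear there
(\S4.3). For $n=1$, Kapranov and Vasserot \cite{KV} related the determinantal
gerbe to the boundary of $\ch_2$. Boundary maps in K-theory are used to define
Contou-Carr\`ere symbols in \cite{GO}, and are compared with the index of Tate
objects in \cite{BGW}. The secondary Chern character of \S\ref{sub:cs} is a form
of Pridham's Abel-Jacobi map \cite{Pr2}. Proposition \ref{prop:CS} is close to
the comparison theorem of Corti\~nas and Weibel \cite{CW}, and Chern-Simons
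forms serve as $L_\infty$-morphisms in \cite{BLM}.

Among later works, the closest is that of Hennion \cite{He}. He identifies the
tangent complex of K-theory with cyclic homology, as anticipated in
\cite[Rem.~5.4.9]{FHK}, using Goodwillie's isomorphism for relative K-theory
and a new excision theorem. We need only a map from K-theory to cyclic
homology, and use none of these three results. Gwilliam and Williams
\cite{GwW} obtain the cocycle as the anomaly of a holomorphic field theory. Gui
and Williams \cite{GuW} extend the computation of the Tate class to vector
fields, which we do not consider.

\paragraph{(0.4)}
Chapter \ref{sec:cur} defines the cocycles and proves (a). Chapter
\ref{sec:act} lists the general facts on K-theory that we quote, and constructs
the group actions in (b) and (c). Chapter \ref{sec:RR} passes to Lie algebras,
completing (b) and proving (d). Limits, colimits and fibers of spaces, spectra
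and complexes are homotopy ones, and ``natural'' refers to $\infty$-functors.

\section{Currents and their cocycles}\label{sec:cur}

\subsection{Forms on the punctured disk}\label{sub:model}

\paragraph{A. The Thom-Sullivan model.}
For $I\subset[n]=\{1,\dots,n\}$ put $R_I=\k[[z]][z_i^{-1}:i\in I]$, and let
$\Omega_I^\bullet=R_I\otimes\Lambda(dz_1,\dots,dz_n)$, with de Rham
differential $\del$. The schemes $\Spec R_I$, $I\neq\emptyset$, are the
intersections of the standard affine cover of $D^\circ$. Let $\Delta_I$ be the
simplex with vertex set $I$, and $\Omega(\Delta_I)$ its algebra of polynomial
forms. The homotopy limit of a diagram of complexes $(M_I)_{I\ne\emptyset}$ is
computed by
\[
\TS(M)=\Bigl\{(\omega_I)\in\prod_{I\neq\emptyset}\Omega(\Delta_I)\otimes M_I
\ \Bigm|\ \omega_{I'}|_{\Delta_I}\text{ is the image of }\omega_I
\text{ for }I\subset I'\Bigr\}.
\]
We obtain a bigraded commutative algebra
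$\Aen^{\bullet\bullet}$, $\Aen^{q,\bullet}=\TS(\Omega_I^q)$, with differentials
$\del$ and $\dbar$, the latter coming from the simplices. As a model of
$\gen_x^\bullet$ we take $\gen\otimes\Aen^{0,\bullet}$.

\paragraph{B. The residue.}
Let $\res:\Omega^\bullet_{[n]}\to\k[-n]$ extract the coefficient of
$dz_1\cdots dz_n/z_1\cdots z_n$. It kills $\del$-exact forms and also
$\Omega_I^\bullet$ for $I\neq[n]$. By Stokes' formula
\[
\Res(\omega)=\int_{\Delta_{[n]}}\res(\omega_{[n]})
\]
kills the images of $\del$ and $\dbar$. It vanishes outside bidegree $(n,n-1)$.

\subsection{Chern-Simons forms}

Let $(B^{\bullet\bullet},\del,\dbar)$ be a bigraded commutative dg-algebra and
let $\alpha\in\gen\otimes B^{0,1}$ satisfy the Maurer-Cartan equation
$\dbar\alpha+\frac12[\alpha,\alpha]=0$. For the differential $\del+\dbar$, the
connection $t\alpha$ has curvature
$F_t=t\,\del\alpha+\frac12(t^2-t)[\alpha,\alpha]$. For an invariant polynomial
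$P$ of degree $p$ put
\[
\CS_P(\alpha)=p\int_0^1P(\alpha,F_t,\dots,F_t)\,dt .
\]
The transgression formula \cite{CS} reads
\begin{equation}\label{eq:trans}
(\del+\dbar)\CS_P(\alpha)=P(\del\alpha,\dots,\del\alpha)\in B^{p,p}.
\end{equation}
So $\CS_P(\alpha)$ is a cocycle of degree $2p-1$ in the quotient complex
$B^{<p,\bullet}$. Its component in $B^{p-1,\bullet}$ is
$P(\alpha,\del\alpha,\dots,\del\alpha)$. For $p=n+1$ this gives
\begin{equation}\label{eq:gamma}
\gamma_P=\Res\circ\CS_P .
\end{equation}

\begin{pf}[Proof of part (a)]
A cochain of $L$ is a cocycle if it takes closed values on the Maurer-Cartan
elements of $L\otimes\men$, for all finite-dimensional nilpotent commutative
dg-algebras $\men$ (take the duals of finite-dimensional subcoalgebras of the
reduced chain complex). So $\gamma_P$ is a cocycle by \eqref{eq:gamma}, of
degree $(2n+1)-(2n-1)=2$.

Suppose $P(\xi)\neq0$, and restrict $\gamma_P$ to the abelian subalgebra
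$\xi\otimes\Aen^{0,\bullet}$. After integration by parts, its polarization is a
nonzero multiple of $\Res(f_0\,\del f_1\cdots\del f_n)$. Take $f_i=z_i$ for
$i\geq1$, and let $f_0$ be $(z_1\cdots z_n)^{-1}$ times the volume form of
$\Delta_{[n]}$. These elements are $\dbar$-closed and the residue is nonzero.
Hence $[\gamma_P]\neq0$.
\end{pf}

\begin{rem}
In \cite{FHK} the cocycle is written on the global sections of the Jouanolou
resolution $\mathcal A^{\bullet\bullet}$ of $\Omega^\bullet_{D^\circ}$. That
model and ours both map quasi-isomorphically to
$\TS(\mathcal A^{\bullet\bullet}(\Spec R_I))$. By \eqref{eq:gamma}, the class
$[\gamma_P]$ depends on the residue only through the functional it induces on
$H^{2n-1}_{dR}(D^\circ)\simeq\k$. So the two definitions agree up to a nonzero
normalizing factor, and give the same dg-Lie algebras
$\wt\gen^\bullet_{x,P}$.
\end{rem}

\section{The actions of the current group}\label{sec:act}

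\subsection{Background on K-theory and cyclic homology}

\paragraph{A. General facts.}
We write $K$ for the nonconnective K-theory spectrum, and $HH$, $HC$, $HC^-$,
$HP$ for the Hochschild, cyclic, negative cyclic and periodic complexes over
$\k$. For a scheme they are applied to the dg-category $\Perf$ of perfect
complexes. We use the following.
\begin{itemize}
\item[(K1)] These functors are Morita invariant and take localization sequences
of dg-categories to fiber sequences \cite{Ke,BGT}. Suppose $U\subset Y$ is a
quasi-compact open subset, and both $\QCoh(Y)$ and the kernel of restriction to
$U$ are compactly generated by perfect complexes. Then
$\Perf_{Y-U}(Y)\to\Perf(Y)\to\Perf(U)$ is a localization sequence. In particular
the functors satisfy descent for finite Zariski covers of Noetherian schemes
\cite{TT,Ne}.
\item[(K2)] For $A$ in degrees $\leq0$, the space $\Omega^\infty K(A)$ is the
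group completion of the monoid $\Vect(A)$ of finitely generated projective
modules \cite[VI.7]{EKMM}. The negative K-groups of $A$ are those of $H^0A$
\cite[Th.~9.53]{BGT}, so they vanish if $H^0A$ is Artinian.
\item[(K3)] There is a natural Chern character $\ch:K\to HC^-$ of dg-categories,
lifting the Dennis trace $K\to HH$ \cite{Mc,CT}. For a ring $R$, the Dennis
trace is given on $BGL_r(R)$ by
$(g_1,\dots,g_j)\mapsto\tr\bigl((g_1\cdots g_j)^{-1}\otimes g_1\otimes\dots
\otimes g_j\bigr)$ \cite[\S8.4]{Lo}.
\item[(K4)] A morphism of dg-algebras in degrees $\leq 0$ which on $H^0$ is
surjective with nilpotent kernel induces an equivalence on $HP$
\cite[II.5.1, IV.2.6]{Go}.
\end{itemize}

\paragraph{B. The determinant.}
Put $\Pic=B\GG_m$. The top exterior power is a monoidal morphism of smooth
algebraic stacks $\Vect=\bigsqcup_r BGL_r\to\Pic$, so it is defined on
dg-algebras as well. By (K2), the classifying space of the monoid $\Vect(A)$ is
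the base point component $BK(A)$ of $\Omega^\infty(K(A)[1])$. We get a morphism
of prestacks
\[
B{\det}:BK\lra B\Pic .
\]
On loop spaces it is the map $\det:\Omega^\infty K\to\Pic$ by which the
determinant of a perfect complex is defined.

\subsection{Gluing}

The subscript $x$ will denote complexes vanishing on $X_A^\circ$ or on
$D_A^\circ$. The following statement is known, cf.\ \cite{HPV}.

\begin{prop}\label{prop:glue}
Pullback along $f:D_A\to X_A$ gives equivalences
\[
\Perf_x(X_A)\simeq\Perf_x(D_A),\qquad
\RBun_G(X)\simeq\RBun_G(X^\circ)\times_{\RBun_G(D^\circ)}\RBun_G(D).
\]
\end{prop}

\begin{pf}
Near $x$, the skyscraper $\kappa=\k_x\otimes A$ is the Koszul complex of
$z_1,\dots,z_n$. So $\kappa$ and $f^*\kappa$ are compact generators of
$\QCoh_x(X_A)$ and $\QCoh_x(D_A)$. The Koszul complex over $A[[z]]$ resolves
$A$, whence $\kappa\simeq f_*f^*\kappa$. Thus $f^*$ identifies the two
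categories, and their compact objects.

Let $j:X_A^\circ\to X_A$ be the inclusion. The restriction functor
\[
\QCoh(X_A)\lra\QCoh(X^\circ_A)\times_{\QCoh(D_A^\circ)}\QCoh(D_A)
\]
has a right adjoint. It sends $(M,N)$ to an extension of $j_*M$ by
$f_*R\Gamma_xN$. If this extension is zero, then $M=0$ by restriction to
$X_A^\circ$, and then $N=R\Gamma_xN=0$. So the adjoint is conservative. The
unit is invertible on objects $j_*M$ by base change, and on $\QCoh_x(X_A)$ by
the above. Every object is an extension of two such, so restriction is an
equivalence.

A complex on $X_A$ whose two restrictions are vector bundles is therefore
dualizable, and it is a vector bundle as one sees at the residue fields.
Finally, a $G$-bundle on $Y$ is the same as a colimit-preserving $\k$-linear
tensor functor $\QCoh(BG)\to\QCoh(Y)$ taking finite-dimensional representations
to vector bundles \cite[Th.~3.4.2]{Lu1}.
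\end{pf}

Consequently $\Rig$ is the fiber of $\RBun_G(X^\circ)\to\RBun_G(D^\circ)$ over
the trivial bundle $\Triv$. The loop group of the base acts on the fiber, and
$\Omega_{\Triv}\RBun_G(D^\circ)=G(D^\circ)$. This is the action in (b).

\subsection{The central extension and its action}\label{sub:ext}

By (K1) and Proposition \ref{prop:glue}, the vertical arrows of the left square
below have the same fiber $K(\Perf_x(D_A))$. So it is a pushout of spectra.
Hence $R\Gamma:K(X_A)\to K(A)$ extends uniquely to a morphism of squares,
natural in $A$:
\[
\vcenter{\xymatrix{K(X_A)\ar[r]\ar[d]&K(D_A)\ar[d]\\
K(X_A^\circ)\ar[r]&K(D_A^\circ)}}
\quad\lra\quad
\vcenter{\xymatrix{K(A)\ar[r]\ar[d]&0\ar[d]\\ 0\ar[r]&K(A)[1].}}
\]
The localization sequence of $D_A$, viewed as a pushout square, maps to the left
square. So the map between the lower right corners is, with $\beta$ the boundary,
\begin{equation}\label{eq:tau}
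\tau:K(D_A^\circ)\buildrel\beta\over\lra K(\Perf_x(D_A))[1]
\buildrel R\Gamma\over\lra K(A)[1].
\end{equation}
It does not involve $X$.

\begin{pf}[Proof of part (c)]
The rule $E\mapsto[\phi_*E]$ maps the square of the four prestacks $\RBun_G$ to
$\Omega^\infty$ of the left square. Let $\Bb\subset\RBun_G(D^\circ)$ be the union
of the components which $\tau$ sends to $BK$. It contains the images of
$\RBun_G(X^\circ)$ and $\RBun_G(D)$. Put
\[
c:\Bb\lra B\Pic,\qquad c(E)=B{\det}\bigl(\tau[\phi_*E]\bigr).
\]
The morphism of squares trivializes $c$ on $\RBun_G(X^\circ)$ and on
$\RBun_G(D)$. On $\RBun_G(X)$ the two trivializations differ by $\dphi$. In
particular $c$ is pointed at $\Triv$, and we have a morphism of fiber sequences
\[
\xymatrix{\Rig\ar[r]\ar[d]_{\dphi}&\RBun_G(X^\circ)\ar[r]\ar[d]&\Bb\ar[d]^c\\
\Pic\ar[r]&{*}\ar[r]&B\Pic.}
\]
The fibers of the vertical arrows form a fiber sequence
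\[
[\dphi]\lra\RBun_G(X^\circ)\lra\wt\Bb .
\]
So $\wt G(D^\circ)_\phi:=\Omega\wt\Bb$ acts on $[\dphi]$. This group is the fiber
of the group morphism $\Omega c:G(D^\circ)\to B\GG_m$, that is, a central
extension by $\GG_m$. The new fiber sequence maps to the top row, so the action
covers that of $G(D^\circ)$. Its base change to $\Triv\in\Bb$ is
$[\dphi]\to\Rig\to B\GG_m$, so $\GG_m$ acts by the torsor structure.
\end{pf}

\begin{rem}
In the notation of \cite{FHK}, global sections map the localization sequence of
$D_A$ to $\Perf_A\to\mathbf C_A\to\on{Tate}_A/\mathbf D_A$. The boundary map of
the latter is the delooping used there. So $c$ is the restriction to $\Bb$ of
their determinantal gerbe, and our group is theirs. We make no use of this.
\end{rem}

\section{The Lie algebra of the extension}\label{sec:RR}

\subsection{Formal moduli problems}

\paragraph{A. Reminder.}
From now on $A=\k\oplus\men$ is an Artinian dg-algebra: it is
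finite-dimensional, lies in degrees $\leq0$, and $\men$ is a nilpotent dg-ideal.
Thus $D_A=D\times\Spec A$. We call $A$ {\em ordinary} if it lies in degree $0$.
The completion of a pointed prestack $Y$ is the functor $\wh Y$ sending $A$ to
the fiber of $Y(A)\to Y(\k)$.

For a complex $V$ put $|V|=Z^0(V\otimes\Omega(\Delta^\bullet))$. Integration over
simplices identifies this space with $\Omega^\infty V$. For a nilpotent dg-Lie
algebra $\nen$, let $\MC(\nen)$ be the simplicial set of Maurer-Cartan elements
of $\nen\otimes\Omega(\Delta^\bullet)$. The differentials of $A$ and
$\Omega(\Delta^\bullet)$ are counted as part of $\dbar$.

The functor $L\mapsto F_L$, $F_L(A)=\MC(L\otimes\men)$, is an equivalence from
dg-Lie algebras to formal moduli problems \cite{Hi2,Pr1,Lu2}. A group prestack
has Lie algebra $L$ when its completion is $\Omega F_L$. Evaluation of a
$2$-cocycle $\gamma$ of $L$ is a morphism $F_L\to F_{\k[1]}=|\men[2]|$, whose
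fiber corresponds to the central extension defined by $\gamma$.

An action of such a group on $Y$ differentiates to a morphism
$L\to\on{Lie}\on{Aut}(Y)=R\Gamma(Y,\mathbb T_Y)$, provided the functors
$A\mapsto Y(B\otimes A)$ satisfy Schlessinger's condition for all $B$. This holds
for $\Rig$ and $[\dphi]$, where these functors are finite limits of functors
$BG(B'\otimes A)$ and $B\GG_m(B\otimes A)$. So it only remains to identify the
Lie algebras in (b) and (d).

\paragraph{B. The Lie algebra of the current group.}
Let $R$ be a commutative algebra and $\nen=\gen\otimes R\otimes\men$. As $G$ is
smooth, the fiber of $BG(R\otimes A)\to BG(R)$ over the trivial bundle is the
classifying space of the simplicial group $\wh G(R\otimes\men)=\exp|\nen|$. The
contractible simplicial group $\exp((\nen\otimes\Omega(\Delta^\bullet))^0)$ acts
on $\MC(\nen)$ by gauge transformations, and $\exp|\nen|$ is the stabilizer of
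$0$. The action is transitive in each simplicial degree, because the
obstructions lie in $H^1$ of the quotients of the lower central series of
$\nen$, which is zero. So $h\mapsto h^{-1}\dbar h$ induces a natural equivalence
\begin{equation}\label{eq:BG}
B\wh G(R\otimes\men)\simeq\MC(\gen\otimes R\otimes\men).
\end{equation}
By (K2) we have $\Bb(A)=\RBun_G(D^\circ)(A)$. Zariski descent now gives the
second of the equivalences
\begin{equation}\label{eq:desc}
\MC(\gen_x^\bullet\otimes\men)\buildrel\sim\over\lra
\holim_{I\neq\emptyset}\MC(\gen\otimes R_I\otimes\men)\simeq\wh\Bb(A).
\end{equation}
The first is Hinich's map \cite{Hi1}. By pullback of forms, a $j$-simplex of its
source gives compatible maps
$\Delta_I\times\Delta^j\to\MC(\gen\otimes R_I\otimes\men)$, that is, a
$j$-simplex of its target. It is a morphism of formal moduli problems which is an
equivalence on tangent complexes, since $\TS$ computes homotopy limits. So it is
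an equivalence. Thus $G(D^\circ)=\Omega\Bb$ has Lie algebra $\gen_x^\bullet$, and
(b) is proved.

\paragraph{C. Reduction to ordinary algebras.}
Call a functor $\Phi$ from Artinian dg-algebras to spaces {\em classical} if, for
every functor $\Psi$, the space of natural transformations $\Phi\to\Psi$ does not
change on restriction to ordinary algebras. The next lemma is an infinitesimal
version of the observation of Bhatt and Lurie that connective K-theory is left
Kan extended from smooth algebras \cite[App.~A]{EHKSY}.

\begin{lem}\label{lem:cl}
The functors $A\mapsto B\wh G(R\otimes\men)$ and $\wh{BK}$ are classical.
\end{lem}

\begin{pf}
Classical functors are closed under colimits and retracts. By Yoneda's lemma
they include the functors corepresented by ordinary algebras.

The fiber of $\varinjlim_N\Map(\k[t]/t^N,A)\to|\men|$ over a point $a$ is the
colimit of the spaces of null-homotopies of $a^N$. These spaces are nonempty for
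large $N$, and the transition maps multiply their homotopy groups by the
nilpotent element $a$. So the fiber is contractible. Using tensor powers of
$\k[t]/t^N$ and then filtered colimits, we see that $|V\otimes\men|$ is classical
for every vector space $V$ in degree $0$.

Each term of the nerve of $\wh G(R\otimes\men)$ has this form, which proves the
first claim. A finite product of the spaces $GL_r(A)$ is a disjoint union of
functors of the same form. Hence the powers of $\Vect(A)=\bigsqcup_rBGL_r(A)$ are
classical, and so is the realization $BK(A)$ of its nerve. Finally
$BK(A)=BK(\k)\times\wh{BK}(A)$, so $\wh{BK}$ is a retract of $BK$.
\end{pf}

\subsection{The secondary Chern character and local Riemann-Roch}\label{sub:cs}

\paragraph{A. Definition.}
For a dg-category $\Cc$, let $K(\Cc;\men)$ be the complement of the summand
$K(\Cc)$ in $K(\Cc\otimes A)$, and similarly for the other theories. By (K4),
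$HP(\Cc;\men)=0$ for $\Cc=\Perf(R)$. By (K1) the same holds for $\Perf(D^\circ)$
and $\Perf_x(D)$. For such $\Cc$, the fiber sequence $HC[1]\to HC^-\to HP$ allows
us to define
\[
\cs:K(\Cc;\men)\buildrel\ch\over\lra HC^-(\Cc;\men)\simeq HC(\Cc;\men)[1]
\lra HC(\Cc)\otimes\men[1].
\]
The last arrow multiplies together the factors from $A$ in a Hochschild chain.
The map $\cs$ is natural in $\Cc$ and $A$. In particular it commutes with both
arrows of \eqref{eq:tau}. We write $\tau:HC(D^\circ)\to HC(\k)[1]$ also for the
analog of \eqref{eq:tau} in cyclic homology.

For a commutative algebra $R$, the formula
\[
\mu(a_0\otimes\dots\otimes a_q)=\frac1{q!}\,a_0\,\del a_1\cdots\del a_q
\]
defines a morphism of mixed complexes $(HH(R),b,B)\to(\Omega_R^\bullet,0,\del)$.
It takes shuffle products to exterior products \cite[\S\S2.3, 4.2]{Lo}. For
$p\geq 1$ it gives maps
\[
\mu_p:HC(R)\lra\Omega_R^{<p}[2p-2],\qquad
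\mu_p^-:HC^-(R)\lra\Omega_R^{\geq p}[2p].
\]
They carry $HC[1]\to HC^-$ to the connecting map of
$\Omega^{\geq p}\to\Omega^\bullet\to\Omega^{<p}$. Taking the limit over the $R_I$
we also get $\mu_{n+1}:HC(D^\circ)\to\Tot\Aen^{\bullet\bullet}[2n]$.

\paragraph{B. Identification of the cocycle.}
The following three statements are proved in \S\ref{sub:proofs}.

\begin{prop}\label{prop:CS}
Let $G=GL_r$, $p\geq1$ and $P(\xi)=\tr(\xi^p)/p!$. Under \eqref{eq:BG}, the
composite
\[
B\wh G(R\otimes\men)\lra\Omega^\infty K(R;\men)
\xrightarrow{\ \mu_p\circ\cs\ }\bigl|\Omega_R^{<p}\otimes\men[2p-1]\bigr|
\]
is homotopic to $\pm\CS_P$, naturally in $R$ and $A$.
\end{prop}

\begin{prop}\label{prop:det}
Identify $\wh{B\Pic}(A)=B^2\wh\GG_m(\men)$ with $|\men[2]|$ by the logarithm. Then
the maps $B{\det}$ and $\pm\mu_1\circ\cs$ from
$\wh{BK}(A)=\Omega^\infty(K(\k;\men)[1])$ to $|\men[2]|$ are naturally homotopic.
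\end{prop}

\begin{prop}\label{prop:res}
The maps $\mu_1\circ\tau$ and $\pm\Res\circ\mu_{n+1}$ from $HC(D^\circ)$ to $\k[1]$
are homotopic.
\end{prop}

\begin{thm}[Local Riemann-Roch]\label{thm:RR}
Under \eqref{eq:desc}, the completion $\wh c:\wh\Bb(A)\to|\men[2]|$ is naturally
homotopic to $\pm\gamma_{P_\phi}$.
\end{thm}

\begin{pf}
Proposition \ref{prop:det}, the naturality of $\cs$ and Proposition
\ref{prop:res} give, in turn,
\[
\wh c(E)\simeq\pm\,\mu_1\,\cs\,\tau\,[\phi_*E]
\simeq\pm\,\mu_1\,\tau\,\cs\,[\phi_*E]
\simeq\pm\Res\,\mu_{n+1}\,\cs\,[\phi_*E].
\]
The map $E\mapsto\mu_{n+1}\,\cs\,[\phi_*E]$ is the limit over $I\neq\emptyset$ of
the corresponding maps for the $R_I$. By Proposition \ref{prop:CS}, these are
$\pm\CS_{P_\phi}$, naturally in $I$. Chern-Simons forms commute with the pullback
of forms used in \eqref{eq:desc}. So the limit is $\pm\CS_{P_\phi}$, computed in
$\Aen^{\bullet\bullet}\otimes\men\otimes\Omega(\Delta^\bullet)$. Now apply
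\eqref{eq:gamma}.
\end{pf}

The completion of $\wt\Bb$ is the fiber of $\wh c$. So Theorem \ref{thm:RR}
proves part (d).

\subsection{Proofs of the three comparisons}\label{sub:proofs}

\paragraph{A. The class of a bundle.}
Let $G=GL_r$. Let $\wh G^\bullet$ be the nerve of its formal group, and
$\Omega^q(\wh G^j)$ the space of $q$-forms with power series coefficients. A
cocycle $\omega$ of degree $2p$ in $C=\Tot\Omega^{\geq p}(\wh G^\bullet)$ has a
component in $\Omega^p(\wh G^p)$. For $\xi\in\gen$, pull this component back along
$g_i=1+u_i\xi$, and write its value at $u=0$ as
$\sigma_\omega(\xi)\,\del u_1\cdots\del u_p$. We call $\sigma_\omega$ the {\em
symbol} of $\omega$. It depends only on the image of $\omega$ in
$H^p(\Omega^p(\wh G^\bullet))$. Indeed, the differential of a face map sends
$(\k\xi)^p$ to $(\k\xi)^{p-1}$, where $p$-forms vanish. The next lemma is a formal
version of a computation of Bott \cite{Bo}.

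\begin{lem}\label{lem:symb}
If $\sigma_\omega=0$, then $\omega$ is a coboundary in $C$.
\end{lem}

\begin{pf}
Give weight $1$ to the matrix entries of $g_i-1$ and $\del g_i$. This defines a
complete decreasing filtration of $C$, starting in weight $p$. Its graded piece
of weight $w$ is made of the cosimplicial spaces
$S^{w-q}T^\bullet\otimes\Lambda^qT^\bullet$, placed in form degree $q\geq p$. Here
$T^j=(\gen^*)^{\oplus j}$ is the cotangent space of $\wh G^j$.

The cohomology of $T^\bullet$ is $\gen^*$, in degree $1$. By the Eilenberg-Zilber
theorem, any direct summand of $(T^\bullet)^{\otimes w}$ has cohomology only in
degree $w$. So the piece of weight $w$ has cohomology in total degrees
$\geq w+p$. It follows that $H^{2p}(C)$ injects into the cohomology of the piece
of weight $p$, which is $H^p(\Lambda^pT^\bullet)=S^p\gen^*$.

This last identification is functorial in the vector space $\gen$. If
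$\sigma_\omega=0$, the cocycle induced by $\omega$ in $\Lambda^pT^p$ restricts to
zero for every line in $\gen$. So the corresponding polynomial vanishes.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:CS}]
By Lemma \ref{lem:cl} we may restrict to ordinary $A$. Then $J=R\otimes\men$ is a
nilpotent commutative algebra in degree $0$. For any such algebra $J$, let
$\overline\Omega^\bullet(J)$ be the kernel of $\Omega^\bullet_{\k\oplus J}\to\k$.
The constructions of $\mu_p\circ\cs$ (without its last arrow) and of $\CS_P$ apply
to $\k\oplus J$. They give two maps
\[
B\wh G(J)\lra\bigl|\overline\Omega^{<p}(J)[2p-1]\bigr|,
\]
natural in $J$. The maps of the proposition are their composites with
$\overline\Omega^\bullet(R\otimes\men)\to\Omega_R^\bullet\otimes\men$. So it is
enough to compare these two.

The functor $J\mapsto\wh G(J)^j$ is pro-represented by the maximal ideal of
$\Oc(\wh G^j)$. By Yoneda's lemma, homotopy classes of natural maps as above form
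the group
\[
H^{2p-1}\bigl(\Tot\overline\Omega^{<p}(\wh G^\bullet)\bigr)\simeq H^{2p}(C).
\]
The isomorphism is the connecting map, which is bijective by the formal Poincar\'e
lemma. It takes the first class to $\mu_p^-\circ\ch$ by construction. It takes the
second to $\pm P(\del\alpha,\dots,\del\alpha)$ by \eqref{eq:trans}. By Lemma
\ref{lem:symb} it remains to compare symbols.

By (K3), the image of the first class in $H^p(\Omega^p(\wh G^\bullet))$ is
represented by
\[
\frac1{p!}\tr\bigl((g_1\cdots g_p)^{-1}\,\del g_1\cdots\del g_p\bigr),
\]
whose symbol is $\tr(\xi^p)/p!$.

For the second, let $t_0,\dots,t_j$ be the barycentric coordinates on $\Delta^j$.
The map $(h_0,\dots,h_j)\mapsto\sum t_ih_i$ from $E\wh G(J)$ to the gauge group is
simplicial and $\wh G(J)$-equivariant. So \eqref{eq:BG} is represented by
\begin{equation}\label{eq:h}
(g_1,\dots,g_j)\longmapsto\alpha=h^{-1}\dbar h,\qquad
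h=\sum_{i=0}^jt_i\,g_1\cdots g_i .
\end{equation}
Take $j=p$, $g_i=1+u_i\xi$ and put $s_i=t_i+\dots+t_p$. Then
$\alpha=\xi\sum u_i\,\dbar s_i$ to first order in $u$. At $u=0$ we get
\[
\int_{\Delta^p}P(\del\alpha,\dots,\del\alpha)
=P(\xi)\int_{\Delta^p}\Bigl(\sum_{i=1}^p\del u_i\,\dbar s_i\Bigr)^p
=\pm P(\xi)\,\del u_1\cdots\del u_p,
\]
since $\Delta^p$ has volume $1/p!$ in the coordinates $s_i$. The symbols agree up
to a sign depending only on $p$.
\end{pf}

\paragraph{B. The determinant.}\leavevmode

\begin{pf}[Proof of Proposition \ref{prop:det}]
By Lemma \ref{lem:cl} we may again take $A$ ordinary. As $A$ is local,
$K_0(A)=\mathbb Z$ and $K_1(A)=A^\times$. So $\wh{BK}(A)$ is simply connected with
$\pi_2=1+\men$. The space of pointed maps from it to the Eilenberg-MacLane space
$|\men[2]|$ is therefore the discrete set $\on{Hom}(1+\men,\men)$. The map
$B{\det}$ corresponds to $g\mapsto\log g$. By Proposition \ref{prop:CS} with
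$p=r=1$, $R=\k$, and by \eqref{eq:h}, the other map corresponds to
$g\mapsto\pm\int_{\Delta^1}h^{-1}\dbar h=\pm\log g$.
\end{pf}

\paragraph{C. The boundary map.}\leavevmode

\begin{pf}[Proof of Proposition \ref{prop:res}]
Consider the cube $I\mapsto HC(R_I)$, $I\subset[n]$. By (K1), its limit over
$I\neq\emptyset$ is $HC(D^\circ)$, and its total fiber is $HC(\Perf_x(D))$. The
functional $\res\circ\mu_{n+1}$ maps it to the cube with $\k[n]$ at the vertex
$[n]$ and $0$ elsewhere. On limits over $I\neq\emptyset$ this gives
$\Res\circ\mu_{n+1}$. On total fibers it gives a map $\rho:HC(\Perf_x(D))\to\k$.
Hence
\[
\Res\circ\mu_{n+1}\simeq\pm\rho\circ\beta,\qquad\text{while}\qquad
\mu_1\circ\tau=\mu_1\circ R\Gamma\circ\beta .
\]
As $\k$ is a field, it suffices to show that $\rho=\pm\mu_1\circ R\Gamma$ on
$HC_0(\Perf_x(D))$.

The category $\Perf_x(D)$ is generated by $\k_x$. The Koszul resolution shows
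that the derived endomorphisms of $\k_x$ form an exterior algebra
$\k\oplus\Lambda_+$ on $n$ generators of cohomological degree $1$. Its cyclic
complex is the sum of $HC(\k)$ and of Connes' complex
\[
\bigoplus_{j\geq0}\bigl(\Lambda_+^{\otimes(j+1)}\bigr)_{\mathbb Z/(j+1)}[j],
\]
and the latter lies in cohomological degrees $\geq1$. So $HC_0(\Perf_x(D))$ is
spanned by the class $[\k_x]$ of the identity of $\k_x$. Clearly
$\mu_1R\Gamma[\k_x]=1$.

To find $\rho[\k_x]$ we may replace $\k[[z]]$ by $\k[z]$ and $HC$ by $HH$, since
$[\k_x]$ lifts there. By the K\"unneth formula, the cube and the class $[\k_x]$
then become the $n$-th tensor powers of those for $n=1$. So does the functional
$\res\circ\mu$, up to sign, because $\mu$ is multiplicative. For $n=1$, the class
of $\k[z]/z$ in $K_0$ is, up to sign, the boundary of $z\in K_1(\k[z,z^{-1}])$.
The Dennis trace of $z$ is $z^{-1}\otimes z$, and
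$\res\mu(z^{-1}\otimes z)=\res(dz/z)=1$. Hence $\rho[\k_x]=\pm1$.
\end{pf}

\end{document}
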